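# Regenerating hyperbolic cone structures from arbitrary hyperbolic 2-orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porti proved that a Seifert 3-orbifold fibring over a hyperbolic reflection polygon carries hyperbolic cone structures that collapse to the polygon of least perimeter. We prove a regeneration theorem for every closed orientable Seifert 3-orbifold with hyperbolic base. The singular locus may include a link, in prescribed homotopy classes, over a filling system of geodesics that need not be simple. The limit minimizes the weighted length of the system, and every hyperbolic metric on the base occurs as a limit. The crossings of the link are chosen by minimizing an explicit piecewise quadratic energy.

## 1. Introduction

Let $O$ be a closed, connected, orientable 3-orbifold with a Seifert fibration $\pi:O\to B$, where $\chi(B)<0$. Its branching locus has a vertical part $\Sigma^v$, which is a union of fibres, and a horizontal part $\Sigma^h$, which is a link in $|O|$ over the mirror boundary of $B$. Either part may be empty. The regeneration problem, which goes back to Hodgson [Ho], asks for hyperbolic cone structures on $|O|$, with a fixed singular locus, that collapse to a hyperbolic metric on $B$.

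### Previous results

* **Polygons.** Porti [Po, Theorem 1.1] solved the problem when $B$ is a polygon with mirror sides and at most one interior cone point. The angle along $\Sigma^h$ increases to $\pi$, and the limit minimizes the perimeter. A version was stated in [Ho]. Porti's second theorem allows weights on individual edges and non-orbifold vertical angles, still over a polygon. We do not treat that variant.
* **Rigid bases.** Danciger [Da] solved it for a knot in the unit tangent bundle of the $(2,m,m)$ orbifold, $m\ge5$, and continued the family to anti-de Sitter structures. His general regeneration theorem starts from a given half-pipe structure. Its cohomological hypothesis forces the base of a Seifert fibration to be rigid.
* **Products.** Doubles of quasi-Fuchsian convex cores solve it for $S\times S^1$ and a filling pair of simple multicurves. See Bonahon–Otal [BO], Bonahon [Bo2], Series [Se], and Diaf [Di] for the anti-de Sitter transition.

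Two related results do not address collapse. Lifts of filling geodesics to Seifert manifolds have complete hyperbolic complements [CR]. Every closed orientable 3-manifold has hyperbolic cone structures with angle arbitrarily close to $2\pi$, if the singular link may change with the angle [So].

### New results

Put $\hat\Gamma=\pi_1O$ and $\Gamma=\pi_1B$. A hyperbolic metric on $B$ makes $\Gamma$ act on $\mathbf H^2$. A geodesic fixed by a reflection in $\Gamma$ is a *mirror*. Choose $\gamma_1,\dots,\gamma_k\in\hat\Gamma$, $k\ge0$, whose images in $\Gamma$ have infinite order and hence have axes. We assume two conditions, both independent of the metric.

**(H1)** The image of each $\gamma_i$ generates the stabilizer of its axis in $\Gamma$, and the $k$ axes lie in different $\Gamma$-orbits.

**(H2)** The mirrors and the translates of the axes cut $\mathbf H^2$ into compact polygons.

For a surface $B$, these say that the closed geodesics are primitive, distinct and filling.

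Choose weights $w_i>0$ for the $\gamma_i$ and $w'_j>0$ for the components $K_j$ of $\Sigma^h$. On the Teichmüller space $\mathcal T(B)$ define
$$\ell_w=\sum_i w_i\,\ell(\gamma_i)+\sum_j w'_j\,\ell(K_j),$$
where lengths are those of the geodesic projections to $B$, counted with multiplicity. This function has a unique minimum $X$ (see §2). We also assume:

**(H3)** In the metric $X$, the geodesics of the $\gamma_i$ avoid the finite set $\pi(\Sigma^v)$.

This condition is vacuous when $O$ is a manifold.

A *horizontal link* is a link $L=L_1\cup\dots\cup L_k$, disjoint from the branching locus, such that $L_i$ is freely homotopic to $\gamma_i$ and $\pi|L_i$ parametrizes the corresponding $X$-geodesic.

**Theorem A.** *Assume (H1)–(H3). There are a horizontal link $L$ and hyperbolic cone structures $M_t$ on $|O|$, for $0<t<t_0$, with singular locus $L\cup\Sigma^h\cup\Sigma^v$ and cone angles*
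$$2\pi-w_it\ \text{ on }L_i,\qquad \pi-w'_jt\ \text{ on }K_j,\qquad\text{the orbifold angles on }\Sigma^v .$$
*They have the following properties.*

1. *As $t\to0$, $M_t\to X$ in the Gromov–Hausdorff sense, and the developing maps converge to that of the transversely hyperbolic foliation.*
2. *$\operatorname{vol}M_t=\tfrac12\ell_w(X)\,t+O(t^3)$.*
3. *Off the singular locus, the rescaled projective structures depend analytically on $\lambda=t^2$. They continue through a half-pipe structure at $\lambda=0$ to anti-de Sitter structures for small $\lambda<0$.*

For $k=0$, condition (H2) says exactly that $B$ is a polygon with at most one interior cone point. So Porti's Theorem 1.1 is the case $k=0$, $w'_j=1$. For other bases extra singular curves are needed, because of the essential vertical tori noted in [Po].

We also obtain a criterion for a *given* link. In §5 we call a horizontal link *balanced* if the solution of an explicit linear least-squares problem satisfies certain strict inequalities. Theorem A is the combination of the following two statements.

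**Theorem B.** *Under (H1)–(H3):*

1. *a balanced horizontal link exists;*
2. *the conclusions of Theorem A hold for every balanced horizontal link.*

**Corollary C.** *Let $O$ be any closed orientable Seifert 3-orbifold with hyperbolic base $B$.*

1. *Every hyperbolic metric on $B$ is the limit of a family as in Theorem A, for a suitable link and weights.*
2. *If $\Sigma^v=\emptyset$, there is such a family for which $L$ is a knot. In particular, every closed orientable Seifert manifold with hyperbolic base contains a fixed knot that carries hyperbolic cone structures with all angles in some interval $(2\pi-t_0,2\pi)$, with volume tending to zero.*

The main difficulty is absent for polygons. Where two geodesics cross, the two singular lines above them are at distance $O(t)$. Their relative height is determined by the holonomy, which itself depends on the chosen crossings. Thus the holonomy may place the lines on the wrong sides of each other, or make them meet.

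We show that these heights minimize a convex quadratic function attached to the link. The quadratic functions of different links are pieces of a single energy, which has a concave corner wherever two lines meet. A global minimum avoids the corners, and so selects a consistent link.

We use the blow-up idea of [Po] and [Bo2], and the half-pipe rescaling of [Da]. The function $u$ of §4 comes from the known correspondence between weighted geodesic graphs and polyhedra in Minkowski space; see [FS].

## 2. Setting

### Linear algebra

Let $V=\mathbf R^{2,1}$, with signature $(+,+,-)$, and let $\mathbf H^2\subset V$ be the upper hyperboloid. A tangent frame $(e_1,e_2)$ at $x$ is positive if $\det(e_1,e_2,x)>0$. Define
$$\langle a\times b,c\rangle=\det(a,b,c),\qquad \hat a(x)=-\langle a,x\rangle .$$

The Lie algebra of $G=SO(2,1)$ is $(V,\times)$. Let $\varepsilon:G\to\{\pm1\}$ distinguish the two components of $G$. The action $g\cdot x=\varepsilon(g)gx$ identifies $G$ with $\operatorname{Isom}\mathbf H^2$, and $\varepsilon$ with the orientation character.

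View $\mathbf H^3$ as the upper hyperboloid $\langle x,x\rangle+z^2=-1$ in $V\oplus\mathbf R$. We identify the complexification $G_{\mathbf C}$ with $\operatorname{Isom}^+\mathbf H^3$ by letting $g\in G$ and the Lie algebra element $ia$, for $a\in V$, act as
$$g(x,z)=(g\cdot x,\varepsilon(g)z),\qquad ia:(x,z)\mapsto(za,\hat a(x)).\tag{1}$$
Complex conjugation on $G_{\mathbf C}$ is then conjugation by $z\mapsto-z$.

### Covers and lines

Given a hyperbolic metric on $B$, the universal cover of $O$ is $\tilde O=\mathbf H^2\times\mathbf R$, with action
$$g(x,\theta)=(g\cdot x,\ \varepsilon(g)\theta+\psi_g(x));$$
see [BMP]. The kernel of $\hat\Gamma\to\Gamma$ is generated by $f:\theta\mapsto\theta+1$.

Choose a torsion-free, orientation-preserving normal subgroup $\Gamma_0\subset\Gamma$ of finite index. Let $\hat\Gamma_0$ be its preimage and put $Q=\Gamma/\Gamma_0$. Then $N=\tilde O/\hat\Gamma_0$ is a circle bundle over the closed surface $S=\mathbf H^2/\Gamma_0$.

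The preimage of $\Sigma^h$ in $\tilde O$ is a union of *mirror lines*, the fixed sets of the elements that cover reflections. Each is a graph over a mirror, and there are two $f$-orbits of them over each mirror.

The preimage of a horizontal link is a union of *free lines*, labelled by the cosets in $\bigsqcup_i\hat\Gamma/\langle\gamma_i\rangle$. By (H1), the lines over a translate of an axis form a single $f$-orbit.

Give a line the weight $w_i$ if it covers $L_i$, and $2w'_j$ if it covers $K_j$. Modulo $\hat\Gamma_0$, the lines project to a weighted filling system of closed geodesics on $S$. Its length $\mathscr L:\mathcal T(S)\to\mathbf R$ is proper [Ke, Bo1] and has positive definite Weil–Petersson Hessian [Wo]. So it has exactly one critical point, a nondegenerate minimum. By $Q$-invariance this point lies in $\mathcal T(B)=\mathcal T(S)^Q$, where $\mathscr L=|Q|\,\ell_w$. This is the metric $X$, which we use from now on.

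### Nodes and crossings

The geodesics below the lines tessellate $\mathbf H^2$, with open faces $R$, edges $e$ and vertices $p$. Any number of geodesics may pass through a vertex.

A *node* is a pair consisting of a line and a vertex below it. A *segment* is a pair consisting of a line and an edge below it. Write $\theta_v$ for the height of a node $v$. For nodes $v,v'$ over the same vertex, put
$$d_{vv'}=\theta_{v'}-\theta_v .$$
A *crossing* is an unordered pair of distinct $f$-orbits of nodes over the same vertex, at least one of them free.

The heights of mirror nodes are fixed. The group $\hat\Gamma$ acts freely on the free nodes. So an equivariant choice of their heights, called a *placement*, has one real parameter for each orbit. A placement is *generic* if $d_{vv'}\notin\mathbf Z$ at every crossing.

**Lemma 1.** *At no crossing is $d_{vv'}$ identically equal to an integer as a function of the placement. Generic placements exist, and each comes from a horizontal link.*

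*Proof.* Suppose that $v$ is free and that $d_{vv'}$ is a constant integer $d$. Then $v'=gv$ for some $g\in\hat\Gamma$, since otherwise we could move $v$ without moving $v'$. Constancy also forces $\varepsilon(g)=1$. Thus $f^{-d}g$ is a nontrivial element that fixes the fibre through $v$ pointwise. This contradicts (H3).

Generic placements therefore exist. Join the nodes of one by equivariant graphs over the edges. A free line could meet another line only over a vertex, which genericity excludes. It avoids the vertical branching locus by (H3). ∎

### Meridians

Fix any horizontal link $L$. Let $\Omega\subset\tilde O$ be the complement of all lines, and let $\Pi$ be the orbifold fundamental group of $\Omega/\hat\Gamma$. It acts on the universal cover $\tilde\Omega$, and $\Pi/\pi_1\Omega=\hat\Gamma$. Let $\rho_0:\Pi\to\Gamma\to G$ be the holonomy of $X$.

Let $n\in V$ be a unit normal of the geodesic below a line. An *$n$-meridian* is an element of $\pi_1\Omega$ represented by a small loop around that line, going up on the side to which $n$ points and down on the other side. Its inverse is a $(-n)$-meridian. Its conjugate by $g\in\Pi$ is a $\rho_0(g)n$-meridian.

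## 3. A path of representations

**Proposition 2.** *For every horizontal link there is a real-analytic path $\rho_\tau:\Pi\to G$ through $\rho_0$ with the following property. For each $n$-meridian $m$ of a line of weight $w$,*
$$\rho_\tau(m)=\exp\bigl(\tau w\,n_m(\tau)\bigr),\tag{2}$$
*where $n_m(\tau)$ is an analytic unit vector and $n_m(0)=n$.*

*Proof.* **Step 1: duality.** Let $\rho$ be Fuchsian and close to $\rho_0$. A cocycle $\hat\Gamma_0\to V_\rho$ vanishes on the central element $f$, since $\Gamma_0$ fixes no nonzero vector. Hence
$$H^1(N;V_\rho)=H^1(S;V_\rho)=T_\rho\mathcal T(S).$$

The lines project to closed curves $\Lambda_j\subset N$, whose union is a graph $\Lambda$. Orient them and write their holonomies as $\exp(\ell_jn_j)$. With $w(\Lambda_j)$ their weights, form the twisted cycle
$$\zeta=\sum_j w(\Lambda_j)\,\Lambda_j\otimes n_j .$$
Since $d\ell_j(y)=\langle y(\Lambda_j),n_j\rangle$, we have
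$$\langle y,\zeta\rangle=d\mathscr L(y)\qquad\text{for }y\in H^1(N;V_\rho).\tag{3}$$

Poincaré–Lefschetz duality gives an exact sequence
$$H^1(N\setminus\Lambda;V_\rho)\to H_1(\Lambda;V_\rho)\to H_1(N;V_\rho),$$
whose first map records the values of a cocycle on meridians. So a cocycle with value $wn$ on every $n$-meridian exists exactly when $\zeta=0$ in $H_1(N;V_\rho)$. This has two consequences.

**(a)** Such a cocycle exists at $X$, by (3). Averaging its class over $Q$ gives one defined on $\Pi$.

**(b)** Let $x(\sigma)$ be a path in $\mathcal T(B)$ through $X$. Suppose that such a cocycle exists for the holonomy of $x(\sigma)$ modulo $\sigma^2$, that is, with coefficients $V\otimes\mathbf R[\sigma]/(\sigma^2)$. Then $\dot x(0)=0$.

Indeed, the exact sequence holds for these coefficients too. Pairing $\zeta$ with coordinate vector fields on $\mathcal T(S)$ gives $d\mathscr L_{x(\sigma)}=O(\sigma^2)$. Since the Hessian of $\mathscr L$ is nondegenerate, (b) follows.

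**Step 2: the boundary.** Let $Y$ be the exterior of $L\cup\Sigma^h\cup\Sigma^v$ in $|O|$. Near $\rho_0$, each edge or circle $e$ of this graph has an analytic meridian parameter $\mu_e$, defined as follows.

* On $L$, the $n$-meridian has image $\exp(\mu_en')$, where $n'$ is the unit vector near $n$ fixed by the longitude.
* On $\Sigma^h$, take the meridian in $Y$ whose square is an $n$-meridian. Its image is $\exp((i\pi+\mu_e)n')\in G$, with $n'$ near $n$.
* On $\Sigma^v$, $\mu_e$ is the change in the rotation angle of the meridian.

Let $T$ be a component of $\partial Y$, of genus $g_T$. We claim that near $\rho_0$ the space $\operatorname{Hom}(\pi_1T,G)$ is a manifold with tangent space $Z^1(\pi_1T;V)$, and that its meridian parameters form a submersion with fibres of dimension $3g_T$.

Suppose first that $T$ is a torus. Either the longitude is a hyperbolic translation or glide reflection, or the meridian is a nontrivial rotation. Nearby commuting pairs are therefore described by their common axis or centre, and one further parameter for each generator. This gives a manifold of dimension $4=\dim Z^1$, with $\mu_e$ as a coordinate.

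Otherwise, the $3g_T-3$ meridians $m_e$ cut $T$ into pairs of pants $P$. Each has finite dihedral image, with no nonzero invariant vector. So the representation space is smooth of dimension $6g_T-3$ [Go]. Moreover,
$$H_2\Bigl(T,\bigcup m_e;V\Bigr)=\bigoplus_PH^0(P;V)=0 .$$
Hence the cycles $m_e\otimes n_e$, where $n_e$ spans the fixed line of $\rho_0(m_e)$, are independent in $H_1(T;V)$. Up to nonzero factors, they represent the differentials $d\mu_e$. This proves the claim.

**Step 3: a square system.** Take a Heegaard splitting $Y=H\cup W$, where $H$ is a handlebody of genus $g$ and $W$ is a compression body containing $\partial Y$. The group $\pi_1W$ is the free product of the groups $\pi_1T$ and a free group of rank $g-\sum g_T$.

Impose on representations of $\pi_1W$ the conditions
$$\mu_e=w_i\tau\ \text{ on }L_i,\qquad \mu_e=w_j'\tau\ \text{ on }K_j,\qquad \mu_e=0\ \text{ on }\Sigma^v .$$
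By Step 2, these define an analytic family of manifolds $\mathcal B_\tau$ of dimension $3g$. Let $\mathcal A\subset\operatorname{Hom}(\pi_1H,G)=G^g$ be a slice through $\rho_0$ transverse to conjugation. It has dimension $3g-3$.

The space $\operatorname{Hom}(\pi_1\partial H,G)$ is smooth of dimension $6g-3$ near $\rho_0$. So agreement on $\partial H$ of a pair in $\mathcal A\times\mathcal B_\tau$ is a system $\Psi=0$ of $6g-3$ analytic equations in $6g-3$ unknowns, with parameter $\tau$. Its solutions are representations of $\Pi$ satisfying (2).

At $\tau=0$, the solutions contain a neighbourhood of $X$ in $\mathcal T(B)$. The kernel of the linearization at fixed $\tau=0$ is exactly $T_X\mathcal T(B)$. To see this, note that a kernel vector is a cocycle on $\pi_1Y$. It descends to $\hat\Gamma$, because the meridian relations of $O$ hold identically on $\mathcal B_0$. It vanishes on $f$, as in Step 1. So it is a cocycle on $\Gamma$, and $H^1(\Gamma;V)=T_X\mathcal T(B)$.

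**Step 4: blow-up.** Choose coordinates $(x,y,\tau)$ centred at $\rho_0$ in which $\mathcal T(B)$ is $\{y=0,\ \tau=0\}$. The map
$$\Phi(x,\eta,\tau)=\tau^{-1}\Psi(x,\tau\eta,\tau)$$
is analytic. The cocycle in (a), adjusted by a coboundary to be tangent to $\mathcal A$, gives $\eta_0$ with $\Phi(0,\eta_0,0)=0$.

Suppose $(\dot x,\dot\eta)$ is in the kernel of $D_{(x,\eta)}\Phi$ at this point. Then
$$\Psi\bigl(\sigma\dot x,\ \tau(\eta_0+\sigma\dot\eta),\ \tau\bigr)\equiv0\pmod{\sigma^2,\ \tau^2}.$$
This defines a representation over $\mathbf R[\sigma,\tau]/(\sigma^2,\tau^2)$, whose $\tau$-derivative is a cocycle as in (b). Hence $\dot x=0$. Since $D_y\Psi$ is injective by Step 3, also $\dot\eta=0$.

The system is square, so the implicit function theorem solves $\Phi=0$ analytically in $\tau$. ∎

## 4. The position of the lines according to the holonomy

A dot now denotes $d/d\tau$ at $0$. Let $c=\dot\rho\,\rho_0^{-1}:\Pi\to V$ be the cocycle of the path $\rho_\tau$.

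A *chamber* over a face $R$ is a component $D$ of the preimage of $R\times\mathbf R$ in $\tilde\Omega$. The group $\pi_1\Omega$ permutes the chambers over $R$ simply transitively. Let $f_D\in\Pi$ be the lift of $f$ that preserves $D$, and write
$$\rho_\tau(f_D)=\exp\bigl(\tau F_D(\tau)\bigr).$$
The vector $F_R=F_D(0)$ depends only on $R$.

### The rectangle relation

Consider a thin vertical rectangle in $\tilde O$ whose top is the $f$-translate of its bottom. Suppose its bottom misses the lines and lifts to a path from a chamber $D$ to a chamber $D'$. Suppose also that lines pierce it at distinct heights.

Number these lines from bottom to top, and let $w_j$ be their weights. Coorient them from $D$ towards $D'$, and let $m_j$ be their meridians, based through $D$. Cutting the rectangle into horizontal strips gives
$$f_{D'}=m_1\cdots m_r\,f_D .$$
With $n_j=n_{m_j}(\tau)$, the Baker–Campbell–Hausdorff formula yields
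$$F_{D'}=F_D+\sum_jw_jn_j+\frac\tau2\Bigl(\sum_{i<j}w_iw_j\,n_i\times n_j+\sum_jw_j\,n_j\times F_D\Bigr)+O(\tau^2).\tag{4}$$

### The length of the fibres

Define $u=\hat F_R$ on each face $R$.

**Lemma 3.** *The function $u$ is continuous, $\Gamma$-invariant, positive and independent of $L$. Moreover $\int_Bu=\tfrac12\ell_w(X)$.*

*Proof.* Invariance follows from $gf_Dg^{-1}=f_{gD}^{\varepsilon(g)}$. Let an edge have normal $n$ pointing from $R$ to $R'$, and let $w_e$ be the total weight of the $f$-orbits of lines over it. By (4),
$$F_{R'}-F_R=w_en .\tag{5}$$
So $u$ is continuous. Equation (5) determines the $F_R$ up to adding one common vector, and $\Gamma_0$-invariance determines that vector. Thus $u$ is independent of $L$.

On each face $\Delta u=2u$. Across an edge, the normal derivative of $u$ drops by $w_e$. Integrating over $S$ gives $2\int_Su=\mathscr L(X)$, which is the stated formula.

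Near a point on an edge or at a vertex, (5) shows that $u$ is a smooth function minus a positive combination of the functions $|\langle n,x\rangle|$ of the geodesics through that point. So $u$ has no local minimum there. Its minimum is therefore attained inside a face $R$, where $2u=\Delta u\ge0$.

If the minimum were zero, both $u$ and its gradient would vanish at that point, and so $F_R=0$. The minimum would then also be attained on $\partial R$, which is impossible. ∎

### Heights

Fix $x\in\mathbf H^2$ and a small disc $U$ centred at $x$. Consider the chambers over the faces whose closures contain $x$. Each intersects exactly one component of the preimage of $U\times\mathbf R$ in $\tilde\Omega$. Say that two chambers *meet over $x$* if they intersect the same component.

The group $\pi_1\Omega$ acts transitively on these components. The stabilizer of a component is generated by meridians of lines over $x$. By (2), $\widehat{c(h)}(x)=0$ for every $h$ in such a stabilizer.

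Let $\mathcal H_x$ be the set of families of real numbers $(z_D)$ such that $z_D=z_{D'}$ whenever $D,D'$ meet over $x$, and
$$z_{hD}=z_D+\widehat{c(h)}(x)\qquad(h\in\pi_1\Omega).$$
By the preceding paragraph, $\mathcal H_x$ is an affine line. These lines form a bundle $\mathcal H\to\mathbf H^2$, trivialized over each closed face by the coordinate $z_D$ of any chamber over it. The formula
$$(gz)_{gD}=\varepsilon(g)z_D+\widehat{c(g)}(g\cdot x)\tag{6}$$
defines an action of $\Pi$ on $\mathcal H$. It factors through $\hat\Gamma$, and $f$ acts by $z_D\mapsto z_D+u$.

We identify $\mathcal H$ with $\tilde O$, equivariantly and over $\mathbf H^2$, so that $z_D/u-\theta$ is constant on each fibre. Such identifications are the invariant sections of a bundle of affine lines. One exists by a partition of unity, averaging over the finite stabilizers in $\Gamma$.

### The predicted lines

Let $y$ be a point over $x$ that lies on exactly one line $l$. Let $D$ be a chamber over a face whose closure contains $x$. A small box around $y$, with $l$ removed, has exactly one component of its preimage that meets $D$. The stabilizer of this component in $\pi_1\Omega$ is generated by an $n$-meridian $m_{D,y}$.

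Write the vector of this meridian in (2) as
$$n+\tau\,a\times n+O(\tau^2).$$
Here $a$ is determined modulo $n$, so $\hat a(x)$ is well defined. Define $y^*\in\mathcal H_x$ by
$$z_D(y^*)=\hat a(x).\tag{7}$$

The point $y^*$ does not depend on $D$. Replacing $D$ by $hD$ adds $c(h)$ to $a$. Two chambers that intersect the same lifted box give the same meridian, and they meet over $x$.

The map $y\mapsto y^*$ is equivariant by (6). For a free line $l$, its image is a continuous graph $l^*$ over the same geodesic. On a mirror line, equivariance under the involution that fixes the line gives $y^*=y$. We therefore put $l^*=l$ for mirror lines, including at the points where they meet.

## 5. The predicted heights minimize a quadratic function

A *configuration* consists of a placement and an equivariant family of translations $\theta\mapsto\theta-b_e$, one for each oriented edge $e$. The translation goes from the fibre over the initial vertex of $e$ to the fibre over its final vertex, and $b_{\bar e}=-b_e$. The configurations form a finite-dimensional affine space $\mathcal C$, independent of $L$.

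For a face $R$, with its boundary oriented counterclockwise, and for an oriented segment $s$ over $e$ from the node $v$ to the node $v'$, put
$$\omega_R=\sum_{e\subset\partial R}b_e,\qquad q_s=\theta_{v'}-\theta_v+b_e .$$
These are affine functions on $\mathcal C$. Define the positive constants
$$\alpha_R=2\int_Ru^{-3},\qquad \beta_s=\int_eu^{-2},\qquad \kappa_{vv'}=w_vw_{v'}\,u(p)\sin\phi_{vv'} .$$
In the last formula, $v,v'$ form a crossing over $p$, and $\phi_{vv'}\in(0,\pi)$ is the angle between their geodesics. Nodes and segments carry the weights of their lines.

Represent each crossing by nodes with $0<d_{vv'}<1$ *on the link $L$*, and define $E_L:\mathcal C\to\mathbf R$ by
$$E_L=\sum_R\frac{\omega_R^2}{\alpha_R}+\sum_s\frac{w_sq_s^2}{\beta_s}+\sum_{\text{crossings}}\kappa_{vv'}\bigl(d_{vv'}-\tfrac12\bigr)^2 .\tag{8}$$
The sums run over faces, unoriented segments and crossings modulo $\hat\Gamma_0$. The other order $(v',fv)$ for a crossing gives the same term.

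Since $E_L$ is a sum of squares of affine functions, its critical points are its minima. Each of the affine functions takes the same value at all minima.

**Definition.** The link $L$ is *balanced* if, for these representatives, $0<d_{vv'}<1$ at the minima of $E_L$.

**Proposition 4.** *The predicted nodes $v^*$ are the placement of a minimum of $E_L$.*

*Proof.* For a face $R$, put
$$C_R=\langle F_D(0),\dot F_D\rangle,$$
where $D$ is a chamber over $R$. For an oriented segment $s$, let $\nu$ be the unit normal pointing to its right. Let $\nu_{D,s}(\tau)$ be the vector (2) of its $\nu$-meridian, based through a chamber $D$ over an adjacent face. Put
$$P_s=\frac d{d\tau}\Big|_{0}\langle F_D,\nu_{D,s}\rangle .$$
Neither number changes when $D$ is replaced by $hD$.

**Edges.** Apply (4) to a rectangle that crosses an edge $e$ from its left face $R$ to its right face $R'$. All the $n_j(0)$ equal $\nu$. Since the $n_j$ are unit vectors, $\langle n_i,n_j\rangle=1+O(\tau^2)$. At $\tau=0$, the bracket in (4) is orthogonal to both $\nu$ and $F_R$.

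Pair (4) with $n_1$. The lowest meridian is the same whether based through $D$ or $D'$, so $P_s$ has the same value on both sides for the lowest segment. Any segment over $e$ can be made the lowest one. Hence $P_s$ is well defined. It satisfies $P_{gs}=\varepsilon(g)P_s$ and $P_{\bar s}=-P_s$.

Taking squared norms in (4) gives
$$C_{R'}-C_R=\sum_{s\text{ over }e,\ \mathrm{mod}\ f}w_sP_s .\tag{9}$$

**Segments.** Parametrize the edge below $s$ by arclength as $x(r)$. Let $z=\hat a(x)$ be the height (7). In the frame $(e_1,e_2,e_3)=(x',-\nu,x)$ we have
$$z=a_3,\qquad z'=-a_1,\qquad u=(F_R)_3,\qquad u'=-(F_R)_1 .$$
Therefore
$$P_s=\det(a,\nu,F_R)+\langle\dot F_D,\nu\rangle=u^2(z/u)'+\langle\dot F_D,\nu\rangle .$$

Define the translation along $e$ to decrease the coordinate $z_D/u$ by $\int_eu^{-2}\langle\dot F_D,\nu\rangle$. With the nodes placed at the points $v^*$, integration gives
$$q_s=\beta_sP_s .\tag{10}$$
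This equation also shows that the translation is independent of $D$ and equivariant. We have thus defined a configuration $\xi$.

**Faces.** Put $\varphi(x)=\langle\dot F_D,x\rangle$. On $R$ we have
$$\Delta\varphi=2\varphi,\qquad C_R=u\varphi-\langle\nabla u,\nabla\varphi\rangle .$$
It follows that $\operatorname{div}(u^{-2}\nabla\varphi)=2C_Ru^{-3}$. Compute the total translation around $\partial R$ in the coordinate $z_D/u$. The divergence theorem gives
$$\omega_R=\alpha_RC_R .\tag{11}$$

**Free nodes.** Let $v$ be a free node over $p$, with incoming segment $s^-$ and outgoing segment $s^+$. Let $v_1,\dots,v_r$ be the nodes strictly between $v$ and $fv$ on $L$. By (H3), their heights are distinct.

Take a thin rectangle near the fibre over $p$, on one side of the geodesic of $v$. Let it run from the face adjacent to $s^-$ to the face adjacent to $s^+$, with its bottom next to $v$. It is pierced by the lines of $v_1,\dots,v_r$. Its two chambers $D,D'$ give the same meridian at $v$, with vector
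$$\nu(\tau)=\nu+\tau\,a\times\nu+O(\tau^2).$$

Write $\dot n_j=a_j\times n_j$, pair (4) with $\nu(\tau)$, and differentiate. The terms $\det(n_i,n_j,\nu)$ vanish at $\tau=0$, because all three vectors lie in $p^\perp$. We obtain
$$P_{s^+}-P_{s^-}=\sum_jw_{v_j}\det\bigl(a_j-a-\tfrac12F_D(0),\ n_j,\ \nu\bigr).$$

In the frame $(x',-\nu,p)$, the first coordinate of $n_j$ is $\sin\phi_{vv_j}$. So $\det(b,n_j,\nu)=-\hat b(p)\sin\phi_{vv_j}$ for every $b\in V$. By (7), the value of $d_{vv_j}$ at $\xi$ is $(\hat a_j(p)-\hat a(p))/u(p)$. Hence
$$w_v\,(P_{s^-}-P_{s^+})=\sum_j\kappa_{vv_j}\bigl(d_{vv_j}-\tfrac12\bigr).\tag{12}$$

**Conclusion.** By (10) and (11), the first variation of $E_L$ at $\xi$ is
$$\tfrac12\,\delta E_L=\sum_RC_R\,\delta\omega_R+\sum_sw_sP_s\,\delta q_s+\sum\kappa_{vv'}\bigl(d_{vv'}-\tfrac12\bigr)\,\delta d_{vv'} .$$
The coefficient of each $\delta b_e$ vanishes by (9). For a free node $v$, the coefficient of $\delta\theta_v$ vanishes by (12). Mirror nodes do not move. So $\xi$ is a critical point, and hence a minimum. ∎

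## 6. Existence of a balanced link

We prove Theorem B(1). Define a function on $\mathcal C$ that refers to no link:
$$E=\sum_R\frac{\omega_R^2}{\alpha_R}+\sum_s\frac{w_sq_s^2}{\beta_s}+\sum_{\text{crossings}}\kappa_{vv'}\operatorname{dist}\bigl(d_{vv'},\ \tfrac12+\mathbf Z\bigr)^2 .$$

**The infimum is attained.** Fix representatives of the crossings, and consider the affine map
$$(\omega,q;\,d):\mathcal C\to\mathbf R^a\times\mathbf R^b .$$
The direction space of $\mathcal C$ is defined by relations of the form $\delta\theta_{gv}=\pm\delta\theta_v$, $\delta b_{ge}=\pm\delta b_e$ and $\delta b_{\bar e}=-\delta b_e$. The linear parts of $\omega,q,d$ have integer coefficients. So the image of $\mathcal C$ is a translate of a rational subspace.

Its image in $\mathbf R^a\times(\mathbf R/\mathbf Z)^b$ is therefore closed. On this last space $E$ is continuous, nonnegative and proper. Hence $E$ has a minimum $\xi\in\mathcal C$.

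**The minimum is generic.** Given a choice $\mathbf h$ of a number $h_{vv'}\in\frac12+\mathbf Z$ at each crossing, let $E_{\mathbf h}$ be obtained from $E$ by replacing each squared distance with $(d_{vv'}-h_{vv'})^2$. Then $E=\min_{\mathbf h}E_{\mathbf h}$. Whenever $E_{\mathbf h}(\xi)=E(\xi)$, the point $\xi$ minimizes the smooth function $E_{\mathbf h}$.

Suppose $d_{vv'}(\xi)$ is an integer $d$ at some crossing. Then there are two such choices $\mathbf h$ that differ only at this crossing, where they equal $d\pm\frac12$. Both functions have zero differential at $\xi$. Their difference is $\pm2\kappa_{vv'}(d_{vv'}-d)$. So $d_{vv'}\equiv d$ on $\mathcal C$, contradicting Lemma 1.

By Lemma 1, the placement of $\xi$ comes from a horizontal link $L$. For this link, $E_L\ge E$ with equality at $\xi$. So $\xi$ minimizes $E_L$. The inequalities $0<d_{vv'}<1$ hold at $\xi$ by the choice of representatives in (8). Thus $L$ is balanced. ∎

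## 7. Construction of the cone manifolds

We prove Theorem B(2). Let $L$ be balanced.

### The half-pipe structure

By Proposition 4, at every crossing the predicted nodes are in the same order as the nodes of $L$. So linear interpolation of heights from the lines $l$ to the lines $l^*$ creates no intersection.

This interpolation extends to an equivariant ambient isotopy that preserves each fibre. It carries chambers to chambers and meridians to meridians, so it does not change $\mathcal H$ or the predicted lines. We may therefore assume that $l=l^*$ for every line.

The maps $(x,z_D)$ on the closures of the chambers agree where they overlap. They define a local homeomorphism
$$\operatorname{dev}_0:\tilde\Omega\to\mathbf H^2\times\mathbf R\subset V\oplus\mathbf R .$$
It is equivariant for the linear maps
$$(x,z)\mapsto\bigl(g\cdot x,\ \varepsilon(g)z+\widehat{c(g)}(g\cdot x)\bigr).\tag{13}$$
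Regard $\mathbf H^2\times\mathbf R$ as a convex subset of $\mathbf{RP}^3$. By (7), all segments are projectively straight in these charts.

Cut each column $\bar R\times\mathbf R$ along finitely many $f$-orbits of graphs of linear functions. Choose these equivariantly, so that they contain all segments in the walls of the column. Since $u>0$, the pieces are compact convex polytopes. Take common refinements on the walls, and then an equivariant barycentric subdivision.

The result is a $\hat\Gamma$-invariant triangulation of $\tilde O$ by straight simplices, with finitely many orbits. The walls, the lines and the vertical branching locus are subcomplexes. Lift it to $\tilde\Omega$, and complete the lifted simplices by their missing edges and vertices.

### Moving the vertices

Continue $\rho_\tau$ analytically to $\tau=it$. This gives $\rho_{it}:\Pi\to\operatorname{Isom}^+\mathbf H^3$. Put $A_t(x,z)=(x,z/t)$. By (1), conjugation by $A_t$ sends $ita$ to the linear map
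$$(x,z)\mapsto(t^2za,\ \hat a(x)).$$
Separating even and odd powers of $\tau$ in $\log(\rho_\tau\rho_0^{-1})$ shows that $A_t\rho_{it}A_t^{-1}$ is analytic in $\lambda=t^2$. Its value at $\lambda=0$ is (13).

**Lemma 5.** *Let $v$ be a vertex of the completed triangulation, with stabilizer $\Pi_v$ and $\operatorname{dev}_0(v)=(x,z)$. There is a point $v(t)\in\mathbf H^3$ fixed by $\rho_{it}(\Pi_v)$ such that $A_tv(t)$ is analytic in $t^2$ and equals $(x,z)$ at $t=0$.*

*Proof.* Let $g(\tau)$ be an analytic path in $G$ with $g(0)=1$ and $\dot g=a$. By the calculation above, $A_t\,g(it)(x,0)$ is analytic in $t^2$, with limit $(x,\hat a(x))$. There are three cases.

*The vertex lies on no line.* Then $\Pi_v$ is trivial or a finite rotation group. Choose $g(\tau)$ conjugating $\rho_0$ to $\rho_\tau$ on $\Pi_v$. Multiply it on the right by a rotation $\exp(\tau bx)$, with $b\in\mathbf R$, so that $\hat a(x)=z$. Take $v(t)=g(it)(x,0)$.

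*The vertex lies on one line.* Then $\Pi_v$ is generated by a meridian $m$, or by its square root in the mirror case. Choose $g(\tau)$ with $n_m(\tau)=g(\tau)n$. The point $v(t)=g(it)(x,0)$ is fixed. We have $\hat a(x)=z$ because $l=l^*$.

*The vertex lies on several mirror lines.* Then $\Pi_v$ is generated by two meridians of $\Sigma^h$ whose product has finite order. Their images are rotations, with angles $\vartheta_1,\vartheta_2$ near $\pi$. If $\delta$ is the complex distance between their axes, half the trace of the product in $SL_2(\mathbf C)$ is
$$\pm\Bigl(\cos\tfrac{\vartheta_1}2\cos\tfrac{\vartheta_2}2-\sin\tfrac{\vartheta_1}2\sin\tfrac{\vartheta_2}2\cosh\delta\Bigr).$$
This is real, so $\cosh\delta$ is real. By continuity it lies in $(-1,1)$. The axes therefore meet in a single point $v(t)$, which is analytic in $t$.

By uniqueness, $v(-t)$ is the reflection of $v(t)$ in $\mathbf H^2$. So $A_tv(t)$ is analytic in $t^2$. Finally, $v(t)=g(it)(x(t),0)$, where $g$ is chosen as in the second case for one of the two meridians and $x(t)\to x$. This gives the required limit. ∎

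Choose the points $v(t)$ equivariantly. On each simplex, send the projective class of $\sum r_j\operatorname{dev}_0(v_j)$, with $r_j\ge0$, to the class of $\sum r_jA_tv_j(t)$. This defines equivariant maps $\operatorname{dev}_\lambda$, analytic in $\lambda$ for small $\lambda$ of either sign.

There are finitely many orbits of simplices. So for small $\lambda$ the tetrahedra remain nondegenerate, and adjacent ones remain on opposite sides of their common face. At edges and vertices off the lines, the local degree remains one. Hence $\operatorname{dev}_\lambda$ is a local homeomorphism on $\tilde\Omega$.

Its holonomy preserves the form $\langle x,x\rangle+\lambda z^2$. This holds for $\lambda>0$ by construction, and for $\lambda\le0$ by analyticity. The form is negative on the image, by continuity and equivariance. The structure is therefore hyperbolic for $\lambda>0$, half-pipe for $\lambda=0$, and anti-de Sitter for $\lambda<0$. This proves assertion 3 of Theorem A.

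### The cone angles

For $t>0$, the hyperbolic tetrahedra with vertices $v(t)$ give a $\hat\Gamma$-invariant cone structure on $\tilde O$, smooth off the lines.

Consider an edge in a line of weight $w$. Go once around it along an $n$-meridian, starting from the vertical wall. Modulo the span of the developed edge, the successive tetrahedra give consecutive sectors in a plane. At $\lambda=0$ these make exactly one turn, counterclockwise in the coordinates $(\langle n,x\rangle,z)$.

For small $\lambda$ they therefore make more than one half-turn and fewer than three. This property is invariant under linear maps, so the cone angle lies in $(\pi,3\pi)$. By (1) and (2), the holonomy of the meridian is a clockwise rotation through $tw$. The cone angle is thus $2\pi-tw$.

Let $M_t$ be the quotient by $\hat\Gamma$. Its cone angles are $2\pi-w_it$ on $L_i$, $\pi-w'_jt$ on $K_j$, and the orbifold angles on $\Sigma^v$.

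### The collapse

The hyperbolic developing maps $A_t^{-1}\operatorname{dev}_{t^2}$ converge on compact sets to $(x,z)\mapsto(x,0)$. This is the developing map of the transversely hyperbolic foliation.

Normalize $\operatorname{dev}_{t^2}$ to take values in $\langle x,x\rangle+t^2z^2=-1$. On each tetrahedron it is $O(t^2)$-close to $\operatorname{dev}_0$ in the $C^1$ norm. Since $2t^2|dx||dz|\le t\,(|dx|^2+t^2dz^2)$, the metric of $M_t$ on that tetrahedron is
$$(1+O(t))\,\bigl(g_X+t^2dz^2\bigr).\tag{14}$$

Thus $\pi:M_t\to X$ is $(1+O(t))$-Lipschitz, and its fibres have length $O(t)$. Conversely, a minimizing geodesic of length $d$ in $X$ crosses a bounded number of faces. Lift it over each face at $z_D=0$, using finitely many representative chambers, and join the pieces along fibres. The resulting path has length at most $d+O(t)$. So $\pi$ changes distances by $O(t)$, which proves assertion 1.

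The sum of the signed volumes of the tetrahedra is analytic in $t$. It is odd, because $v(-t)$ is the reflection of $v(t)$. By (14) and Lemma 3, its linear term is $t\int_Bu=\frac12\ell_w(X)\,t$. This proves assertion 2, and completes the proofs of Theorems B and A. ∎

## 8. Proof of Corollary C

Fix an arbitrary $X\in\mathcal T(B)$, and give $S$ the lifted metric. Let $Z\subset T^1S$ consist of the vectors that are based over cone points or corners of $B$, or are tangent or normal to a mirror. This is a finite union of smooth closed curves.

Call a closed geodesic of $S$ *good* if its orbit in $T^1S$ misses $Z$, and *bad* otherwise. A lift of a good geodesic avoids all centres of rotation. Its stabilizer in $\Gamma$ is torsion-free, hence infinite cyclic.

**There are $O(e^{T/2})$ bad geodesics of length at most $T$.** For small fixed $\delta$, cover $Z$ by $O(e^{T/2})$ sets of diameter $\delta e^{-T/2}$. Two orbits that start in the same set stay $O(\delta)$-close for times in $[-T/2,T/2]$. If both have period in $[T-\delta,T]$, they are freely homotopic, and so they coincide. Summing over intervals of periods gives the bound.

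We use the following standard facts about the pressure of a smooth function $\phi$ on $T^1S$ [PP]:
$$\Pr(\phi)=\max_\mu\Bigl(h(\mu)+\int\phi\,d\mu\Bigr)=\lim_{T\to\infty}\frac1T\log\sum_{T-1<\ell(\gamma)\le T}e^{\int_\gamma\phi}.$$
Here $\mu$ runs over the invariant probability measures of the geodesic flow. The function $r\mapsto\Pr(r\phi)$ is real-analytic. Liouville measure is the unique measure of maximal entropy, and its entropy is $1$.

**Some good geodesic fills.** Let $U\subset T^1S$ be open and nonempty, and let $\phi\ge0$ be nonzero and supported in $U$. Then $\Pr(-\phi)<1$. So the closed orbits that miss $U$ have exponential growth rate less than $1$, while all closed orbits have growth rate $1$.

Hence some good orbit meets every member of any given finite cover of $T^1S$ by nonempty open sets. For a fine enough cover, this geodesic $\gamma$ fills $S$.

Take a generator of the stabilizer in $\Gamma$ of its axis, and lift the generator to $\hat\Gamma$. This element satisfies (H1) and (H2). If $\Sigma^v=\emptyset$, then (H3) is vacuous, and Theorem A gives part 2 of the corollary.

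**The length differentials of good geodesics positively span $T_X^*\mathcal T(B)$.** Otherwise there is $y\ne0$ in $T_X\mathcal T(B)$ with $d\ell_\eta(y)\le0$ for all good $\eta$.

Represent $y$ by a traceless variation $\dot g$ of the metric on $S$, and put $\phi(v)=\frac12\dot g(v,v)$. Then $d\ell_\eta(y)=\int_\eta\phi$, and $\phi$ has Liouville mean zero. For small $r>0$, separating good and bad geodesics gives
$$1\le\Pr(r\phi)\le\max\bigl(1,\ \tfrac12+r\|\phi\|_\infty\bigr)=1 .$$
By analyticity, $\Pr(r\phi)=1$ for all real $r$. The variational formula then forces $\int_\eta\phi=0$ for every closed geodesic $\eta$. Length functions immerse Teichmüller space, so $y=0$, a contradiction.

Now give weight $1$ to $\gamma$ and to every component of $\Sigma^h$. Add finitely many good geodesics, with positive weights, so that the differential of the total length vanishes at $X$. Replace each geodesic by a lift to $\hat\Gamma$ of a generator of its stabilizer, rescaling its weight accordingly. Merge those whose axes are $\Gamma$-equivalent.

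Conditions (H1) and (H2) hold for this system. The point $X$ is critical on $\mathcal T(B)$, and hence on $\mathcal T(S)$ by $Q$-invariance. So $X$ is the minimum. Condition (H3) holds because the geodesics are good for $X$. Theorem A now gives part 1. ∎
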